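\documentclass[10pt]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\KK{\mathbb{K}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\sign{\operatorname{sign}}
\def\rank{\operatorname{rank}}
\def\rhot{\rho^{(2)}}

\begin{document}

\title[Fixed points and filtrations of the concordance group]{Affine actions, fixed points, and filtrations of the knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

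\begin{abstract}
Taehee Kim showed that a slice knot whose Alexander polynomial has degree greater than~2 can be modified, keeping a prescribed derived quotient of its group, into knots that generate infinite rank subgroups in successive quotients of the grope and solvable filtrations. These subgroups meet those obtained from iterated doubling operators trivially. We give a shorter proof of this theorem. The theory of algebraic $n$-solutions is replaced by an elementary fact: two commuting bijections, each with exactly one fixed point, fix the same point. Linear independence and the trivial intersection then follow from one signature computation. It also shows that the knots are independent modulo all winding number zero infections of slice knots by $(n-1)$-solvable knots.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the grope filtration $\{\G_h\}$ and the solvable filtration $\{\F_h\}$ of the knot concordance group $\cC$. Both are due to Cochran, Orr, and Teichner, who proved that $\G_{h+2}\subset\F_h$ \cite[Theorem~8.11]{COT03} and that $\F_2/\F_{2.5}$ has infinite rank \cite{COT04}.

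Two methods have produced examples for general $n$. Cochran and Teichner \cite{CT07} infected one knot along curves lying deep in the derived series of its group. They introduced \emph{algebraic $n$-solutions} to show that one of these curves survives in every $n$-solution. Cochran and Kim \cite{CK08} extended this to all knots with $\deg\Delta_K>2$. Cochran, Harvey, and Leidy \cite{CHL09,CHL11} avoided algebraic $n$-solutions by working with special knots, built with \emph{iterated doubling operators}, and proved that $\F_n/\F_{n.5}$ has infinite rank. Horn \cite{Horn} did the same for $\G_{n+2}/\G_{n+2.5}$, and Cha \cite{Cha14a} found further subgroups using signatures over amenable groups with torsion. Kim combined the first method with Cha's signatures to obtain the following theorem.

\begin{theorem}[{Kim \cite[Theorem~1.1]{Kim}}]\label{thm:main}
Fix an integer $n\ge2$ and a slice knot $K$ with $\deg\Delta_K>2$. There exist knots $K_1,K_2,\ldots$ with these properties.
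\begin{enumerate}
\item The groups of $K_i$ and $K$, taken modulo their $(n+1)$-st derived subgroups, are isomorphic by a map preserving peripheral structures.
\item Each $K_i$ lies in $\G_{n+2}$, and no nontrivial linear combination of the $K_i$ lies in $\F_{n.5}$. Thus they generate infinite rank subgroups of $\G_{n+2}/\G_{n+2.5}$ and $\F_n/\F_{n.5}$.
\item The first of these subgroups meets the subgroup of \cite{Horn} trivially.
\item The second meets the subgroups of \cite{CHL09,CHL11,Cha14a} trivially.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. The only earlier proof we know is the one in \cite{Kim}, and ours departs from it in two main ways.

The first is the choice of infection curves, which is the hard part of the theorem. In \cite{Kim} it rests on a mod $p$ version of algebraic $n$-solutions. Starting from a free group mapping to the complement of a Seifert surface, one constructs families of tuples of commutators and proves by induction that the Fox derivatives of some tuple are linearly independent over a noncommutative group ring. We instead take any finite generating set of the knot group and repeatedly replace $x$ by the commutators $[x,zxz^{-1}]$, with $z$ a generator. Given an $n$-solution, the knot group acts affinely on a twisted homology module, and it has no global fixed point by Poincar\'e duality. An element $x$ that survived the previous stage has exactly one fixed point. Some generator $z$ moves this point, so $[x,zxz^{-1}]$ acts nontrivially and survives the next stage. This is the whole induction. It needs no algebraic $n$-solutions, $n$-cylinders, or higher-order Blanchfield forms.

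The second is the proof of (3) and (4). For these, \cite{Kim} introduces $(n,p)$-solvability, proves a new vanishing theorem for it, and repeats the independence argument. We use one commutator series throughout and obtain (2), (3), and (4) together. Let $\cD_n\subset\cC$ be the subgroup generated by all infections of slice knots by $(n-1)$-solvable knots along curves of linking number zero. It contains the four earlier families. We prove in Theorem~\ref{thm:independent} that the $K_i$ are linearly independent modulo $\cD_n+\F_{n.5}$, which is somewhat more than Theorem~\ref{thm:main} asks.

Much of the framework is inherited. Playing a large signature against the Cheeger--Gromov bound is the strategy of \cite{CT07}, and commutators of an element with its conjugates already occur among the tuples of \cite{CT07,CK08}. Detecting each knot at its own prime is from \cite{Cha14a}, and Kim applied it in this setting. Localizing the commutator series so as to ignore doubled knots is from \cite[Section~9]{CHL11}, with a mod $p$ form in \cite{Kim}. The two lemmas of Section~\ref{subsec:duality} are weak forms of known results, and we prove them directly. The substantial results we quote are the Cheeger--Gromov bound, the amenable signature theorems of Cha and Cha--Orr, Strebel's theorem, and the construction of gropes for satellite knots. The proof in \cite{Kim} depends on these as well. We assume no result from \cite{Kim} or \cite{CK08}, and from \cite{CT07} only a lemma on embedding gropes in $S^3$.

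Section~\ref{sec:prelim} collects background and defines the commutator series. Section~\ref{sec:construction} constructs the knots, and Section~\ref{sec:rank} proves Theorem~\ref{thm:main}. The fixed point argument is in Section~\ref{sec:fixed}.

Manifolds are smooth, compact, and oriented. We write $E(K)$ for the exterior of $K$, $M(K)$ for its zero surgery, and $\Z_p$ for the field with $p$ elements. The derived series is $\pi^{(0)}=\pi$, $\pi^{(j+1)}=[\pi^{(j)},\pi^{(j)}]$. Twisted homology groups are left modules. A loop and its images under inclusions share a name, as do a homomorphism and its restrictions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The two filtrations}

The subgroup $\G_h$ consists of the knots bounding a framed embedded symmetric grope of height $h$ in $D^4$ \cite[Section~7]{COT03}.

\begin{definition}
Let $W$ be a connected 4-manifold with $\partial W=M(K)$, and put $\pi=\pi_1W$. We call $W$ an \emph{$n$-solution} for $K$ if $H_1(M(K))\to H_1(W)$ is an isomorphism and there are classes
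\[
x_1,\ldots,x_r,y_1,\ldots,y_r\in H_2(W;\Z[\pi/\pi^{(n)}]),\qquad 2r=b_2(W),
\]
with equivariant intersection numbers $\lambda(x_a,x_b)=0$ and $\lambda(x_a,y_b)=\delta_{ab}$. It is an \emph{$n.5$-solution} if, in addition, the $x_a$ lift to classes over $\Z[\pi/\pi^{(n+1)}]$ on which the intersection form vanishes.
\end{definition}

The subgroup $\F_h$ consists of the knots having a spin $h$-solution. The spin condition plays no role in our arguments, so we have left it out of the definition; Cha \cite{Cha14a} calls these \emph{integral} solutions. An $(n+1)$-solution is an $n.5$-solution. Knots with Arf invariant zero lie in $\F_0$, and knots in $\F_{0.5}$ are algebraically slice \cite{COT03}.

\subsection{Signature defects}

For a 4-manifold $W$ and a homomorphism $\phi\colon\pi_1W\to G$, put $S_G(W)=\sign^{(2)}_G(W)-\sign(W)$. The first term is the $L^2$-signature of the intersection form on $H_2(W;\N G)$, where $\N G$ is the group von Neumann algebra. The number $S_G(W)$ is the sum of the Cheeger--Gromov invariants $\rhot(M,\phi)$ of the oriented boundary components $M$ of $W$. The invariant $\rhot(M,\phi)$ changes sign with the orientation, vanishes for trivial $\phi$, and is unchanged when $G$ is replaced by a subgroup containing the image. See \cite[Section~2]{COT04}.

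For a prime $p$, call a countable group \emph{$p$-admissible} if it has a finite subnormal series whose quotients are torsion-free abelian groups or $\Z_p$-vector spaces. Subgroups inherit this property. These groups are amenable and lie in Strebel's class $D(\Z_p)$ \cite[Lemma~6.8]{CO12}, which is the hypothesis under which (2) and (3) below were proved. Let $\sigma_J$ be the Levine--Tristram signature function of a knot $J$, and set
\[
\rho_p(J)=\frac1p\sum_{\omega^p=1}\sigma_J(\omega).
\]
This vanishes if $J$ is algebraically slice, since $\Delta_J$ has no zero at a $p$-th root of unity.

\begin{theorem}\label{thm:rho}\leavevmode
\begin{enumerate}
\item \cite{CG85} For a closed 3-manifold $M$ there is a constant $C$ with $|\rhot(M,\phi)|\le C$ for all $\phi$.
\item \cite[Theorem~3.2]{Cha14a} Let $V$ be an $m.5$-solution for $J$, with $m\ge0$. Let $\phi\colon\pi_1V\to G$ be a homomorphism to a $p$-admissible group with $G^{(m+1)}=1$. If the meridian has image of infinite order, then $\rhot(M(J),\phi)=0$.
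\item \cite[Theorem~6.6 and Section~7]{CO12} Let $Z$ be a homology cobordism between closed 3-manifolds. Then $S_G(Z)=0$ for every homomorphism from $\pi_1Z$ to a $p$-admissible group~$G$.
\item \cite[Corollary~4.3]{Friedl} If $\phi\colon\pi_1M(J)\to G$ has image of order $p$, then $\rhot(M(J),\phi)=\rho_p(J)$.
\end{enumerate}
\end{theorem}

\subsection{A localized commutator series}\label{subsec:series}

A group is \emph{PTFA} if it has a finite subnormal series with torsion-free abelian quotients. Let $\Gamma$ be PTFA and let $k$ be $\Q$ or $\Z_p$. Then $k\Gamma$ is an Ore domain, so it has a skew field of fractions, which is flat over it (\cite[Proposition~2.5]{COT03}, \cite[Lemma~5.2]{Cha14a}). We also use Strebel's theorem \cite{Strebel}: \emph{a map of free $k\Gamma$-modules, of any rank, is injective if it becomes injective after applying $k\otimes_{k\Gamma}-$.}

Fix $n\ge2$ and a prime $p$. Put $k_j=\Q$ for $j<n$ and $k_n=\Z_p$. Let $W$ be a connected manifold with $H_1(W)\cong\Z$, with base point $*$ and group $\pi=\pi_1W$. We define normal subgroups $N_1\supset\cdots\supset N_{n+1}$ of $\pi$, beginning with $N_1=\pi^{(1)}$.

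Suppose that $j\le n$, that $N_j$ has been defined, and that $N_1/N_j$ is PTFA. Let $\KK_j$ be the skew field of fractions of $k_j[N_1/N_j]$. Inverting the nonzero elements of $k_j[N_1/N_j]$ in $k_j[\pi/N_j]$ gives a skew Laurent polynomial ring
\[
\cR_j=\KK_j[t^{\pm1}].
\]
It is a left and right principal ideal domain, with an involution extending $g\mapsto g^{-1}$. Lifting a based loop to a path in the universal cover defines a map
\begin{equation}\label{eq:cocycle}
D_j\colon\pi\longrightarrow A_j:=H_1(W,*;\cR_j),\qquad D_j(gh)=D_j(g)+gD_j(h).
\end{equation}
The restriction of $D_j$ to $N_j$ is a homomorphism, and $D_j(zgz^{-1})=zD_j(g)$ for $g\in N_j$ and $z\in\pi$. Hence
\[
N_{j+1}=\{g\in N_j\mid D_j(g)=0\}
\]
is normal in $\pi$, and $N_j/N_{j+1}$ embeds in a $k_j$-vector space. For $j<n$ this quotient is torsion-free abelian, so the induction continues.

By construction $[N_j,N_j]\subset N_{j+1}$, and so $\pi^{(j)}\subset N_j$. The group $G=\pi/N_{n+1}$ is $p$-admissible and $G^{(n+1)}=1$. Its elements of finite order form the $\Z_p$-vector space $N_n/N_{n+1}$.

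Part (2) of the next lemma adapts the torsion argument of \cite[Proposition~9.2]{CHL11}.

\begin{lemma}\label{lem:companion}
Let $P$ be a finitely generated group with $H_1(P)\cong\Z$ generated by $\mu\in P$, and let $f\colon P\to\pi$ be a homomorphism.
\begin{enumerate}
\item If $N$ is normal in $\pi$, $\pi/N$ is solvable, and $f(\mu)\in N$, then $f(P)\subset N$.
\item If $f(\mu)\in N_1$, then $f(P^{(n-1)})\subset N_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $P$ in $\pi/N$ is solvable and has trivial abelianization.

(2) By (1), $f(P)\subset N_1$, so $f(P^{(1)})\subset N_2$. It suffices to improve this to $f(P^{(1)})\subset N_3$. The group $P^{(1)}/P^{(2)}$ is a finitely generated $\Z[s^{\pm1}]$-module, where $s$ acts as conjugation by $\mu$. Since $H_1(P)$ is cyclic, $[P,P^{(1)}]=P^{(1)}$, so $s-1$ acts surjectively. By Nakayama's lemma, the module is annihilated by some $q(s)$ with $q(1)=1$. Thus
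\[
q(f(\mu))\,D_2(f(g))=0\quad\text{for all }g\in P^{(1)}.
\]
The element $q(f(\mu))\in k_2[N_1/N_2]$ has augmentation 1, so it is invertible in $\KK_2$. Therefore $D_2(f(g))=0$, that is, $f(g)\in N_3$.
\end{proof}

\section{Construction of the knots}\label{sec:construction}

Let $\eta_1,\ldots,\eta_m\subset E(K)$ be curves forming an unlink in $S^3$. Replace a tubular neighborhood of each $\eta_\ell$ by the exterior of a knot $B_\ell$, compatibly with orientations, matching the meridian and longitude of $B_\ell$ with the longitude and meridian of $\eta_\ell$. This turns $K$ into a knot $K(\eta_1,\ldots,\eta_m;B_1,\ldots,B_m)$ in $S^3$, the \emph{infection} of the \emph{seed} $K$ along the \emph{axes} $\eta_\ell$ by the \emph{companions} $B_\ell$.

We first choose the axes. Let $\Omega_0$ be a finite generating set of $\pi_1E(K)$, and define
\begin{align*}
\Omega_1&=\{[y,z]\mid y,z\in\Omega_0\},\\
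\Omega_j&=\{[x,zxz^{-1}]\mid x\in\Omega_{j-1},\ z\in\Omega_0\}\qquad(j\ge2).
\end{align*}
Then $\Omega_j$ is a finite subset of $\pi_1E(K)^{(j)}$.

\begin{theorem}\label{thm:axes}
Let $n\ge2$, let $K$ be a knot with $\deg\Delta_K>2$, and let $p$ be a prime not dividing the leading coefficient of $\Delta_K$. For every $n$-solution $W$ for $K$, some element of $\Omega_n$ maps outside $N_{n+1}\subset\pi_1W$.
\end{theorem}

The proof is in Section~\ref{sec:fixed}. To represent $\Omega_n$ by curves, we use two known facts about gropes. A \emph{capped} grope has disks attached to symplectic bases of its top stage surfaces.

\begin{proposition}\label{prop:grope}
Let $K$ be any knot.
\begin{enumerate}
\item \cite[Lemma~3.9]{CT07} Any finite collection of elements of $\pi_1E(K)^{(n)}$ is represented, up to conjugacy, by an unlink whose components bound disjointly embedded capped gropes of height $n$ in $S^3$ that meet $K$ only in their caps.
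\item \cite[Section~4]{ChaKim}, \cite[Section~10]{CMP} If an axis $\eta$ bounds such a capped grope and $J$ has Arf invariant zero, then $K(\eta;J)$ and $K$ are joined by a grope concordance of height $n+2$. In particular they agree modulo $\G_{n+2}$.
\end{enumerate}
\end{proposition}

Part (2) combines two statements in the cited sections: a knot with Arf invariant zero bounds a capped grope of height 2 in $D^4$, and heights add under the satellite construction. The latter goes back to \cite{CT07,Horn,Cha14b}.

Next we choose the companions. We follow \cite[Proposition~4.12]{Cha14a} and \cite[Proposition~3.4]{Jang}, but twist knots suffice.

\begin{lemma}\label{lem:J}
Given constants $C$ and $c$, there are primes $c<p_1<p_2<\cdots$ and knots $J_1,J_2,\ldots$ with Arf invariant zero such that $\rho_{p_i}(J_i)>C$, and $\rho_{p_i}(J_l)=0$ for $l>i$.
\end{lemma}

\begin{proof}
Let $T_m$ be a knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&m\end{smallmatrix}\right)$, $m\ge1$. Its signature at $\omega$ is $0$, $1$, or $2$ according as $|1-\omega|^2$ is less than, equal to, or greater than $1/m$. Starting with $m_1=1$, choose increasing primes $p_i>c$ and integers $m_i$ alternately so that
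\[
1/m_i>|1-\omega_i|^2>1/m_{i+1},\qquad\omega_i=e^{2\pi\sqrt{-1}/p_i}.
\]
The signature function of $T_{m_{l+1}}\#-T_{m_l}$ is nonnegative and equals 2 at $\omega_l$. For $i<l$ it vanishes at every $p_i$-th root of unity $\omega$, because either $\omega=1$ or $|1-\omega|^2>1/m_l$. Take $J_l$ to be a sufficiently large even multiple of this knot.
\end{proof}

Now let $n$ and $K$ be as in Theorem~\ref{thm:main}. Represent $\Omega_n$ by axes $\eta_1,\ldots,\eta_m$ as in Proposition~\ref{prop:grope}(1). Apply Lemma~\ref{lem:J} with $C$ the bound for $M(K)$ from Theorem~\ref{thm:rho}(1), and with $c$ the absolute value of the leading coefficient of $\Delta_K$. Define
\[
K_i=K(\eta_1,\ldots,\eta_m;J_i,\ldots,J_i).
\]

\begin{lemma}\label{lem:basic}
Each $K_i$ lies in $\G_{n+2}$ and satisfies Theorem~\ref{thm:main}(1).
\end{lemma}

\begin{proof}
Infection along one axis leaves the capped gropes of the others intact. Applying Proposition~\ref{prop:grope}(2) to one axis at a time shows that $K_i$ agrees with the slice knot $K$ modulo $\G_{n+2}$.

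The second assertion follows from \cite[Theorem~8.1]{Coc04}, and we recall the argument. Put $\Pi=\pi_1E(K_i)$, and let $P_\ell\subset\Pi$ be the image of the group of the $\ell$-th copy of $E(J_i)$. By van Kampen's theorem, killing the subgroups $P_\ell^{(1)}$ gives a surjection $f\colon\Pi\to\pi_1E(K)$. It preserves the meridian and longitude, and $f(P_\ell)=\langle\eta_\ell\rangle\subset\pi_1E(K)^{(n)}$.

Suppose that all $P_\ell$ lie in $\Pi^{(j)}$, as they do for $j=0$. Then $\Ker f\subset\Pi^{(j+1)}$, so $f^{-1}(\pi_1E(K)^{(j+1)})=\Pi^{(j+1)}$. If $j<n$, it follows that all $P_\ell$ lie in $\Pi^{(j+1)}$. By induction we reach $j=n$, and $f$ induces the required isomorphism.
\end{proof}

\section{Infinite rank subgroups}\label{sec:rank}

\subsection{Linear independence}

Recall that $\cD_n$ is generated by the infections $R(\alpha_1,\ldots,\alpha_u;B_1,\ldots,B_u)$ in which $R$ is slice, each $\alpha_s$ lies in $\pi_1E(R)^{(1)}$, and each $B_s$ lies in $\F_{n-1}$. The inverse of such a knot has the same form.

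\begin{theorem}\label{thm:independent}
The knots $K_i$ are linearly independent modulo $\cD_n+\F_{n.5}$.
\end{theorem}

\begin{proof}
Suppose that $Q=(\#_l\,a_lK_l)\#L$ has an $n.5$-solution $V$, where $L$ is a connected sum of generators of $\cD_n$ and some $a_l$ is nonzero. Let $i$ be the least index with $a_i\ne0$, and put $p=p_i$. Replacing $Q$ by $-Q$ if necessary, assume $a_i>0$.

A connected sum of infections is an infection of the connected sum of the seeds. Hence
\[
Q=(K\#R)(\beta_1,\ldots,\beta_u;B_1,\ldots,B_u),
\]
where $K$ is the seed of one chosen copy of $K_i$, and the slice knot $R$ is the sum of all the other seeds. Each pair $(\beta_s,B_s)$ is of one of two types.
\begin{enumerate}
\item[(I)] It comes from a summand $\pm K_l$. Then $\beta_s\in\pi_1E(K\#R)^{(n)}$. The companion is $J_i$ if $l=i$, and is $J_l$ or its mirror image if $l>i$. Choose a $0$-solution $U_s$ for $B_s$.
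\item[(II)] It comes from $L$. Then $\beta_s\in\pi_1E(K\#R)^{(1)}$. Choose an $(n-1)$-solution $U_s$ for $B_s$.
\end{enumerate}
Let $\mu_s$ be the meridian of $B_s$.

\smallskip
\emph{Step 1: an $n$-solution for $K$.}
A slice disk for $R$ gives a concordance from $K\#R$ to $K$ that is a product outside a ball containing the summand $R$. Zero surgery along it gives a homology cobordism $Z$ with $\partial Z=M(K\#R)\sqcup-M(K)$. It contains the annuli $\eta_\ell\times[0,1]$ for the axes of the chosen copy of $K_i$.

Attach each $U_s$ to $Z$ by identifying the surgery solid torus of $M(B_s)$ with a neighborhood of $\beta_s$ in $M(K\#R)$. This identifies $\mu_s$ with $\beta_s$ up to homotopy, and gives a 4-manifold $Y$ with $\partial Y=M(Q)\sqcup-M(K)$. With any coefficient system on $Y$, there is a Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
0\to H_2(Z)\oplus\bigoplus_sH_2(U_s)\to H_2(Y)\to\bigoplus_sH_1(\mu_s)\to H_1(Z)\oplus\bigoplus_sH_1(U_s).
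\end{equation}
Over $\Z$, each map $H_1(\mu_s)\to H_1(U_s)$ is an isomorphism. So $H_1(Y)\cong H_1(Z)\cong\Z$, generated by the meridian at either end, and the intersection form of $Y$ is the orthogonal sum of those of $Z$ and the $U_s$.

Put $W=V\cup_{M(Q)}-Y$ and $\pi=\pi_1W$. Then $\partial W=M(K)$, and $H_1(M(K))\to H_1(W)$ is an isomorphism. The group $H_2(M(Q))\cong\Z$ injects into $H_2(Y)$, since $H_3(Y,M(Q))\cong H^1(Y,M(K))=0$. As $b_2(Z)=1$, Mayer--Vietoris gives
\[
b_2(W)=b_2(V)+b_2(Y)-1=b_2(V)+\sum_sb_2(U_s).
\]
By Lemma~\ref{lem:companion}(1), $\pi_1U_s$ maps into $\pi^{(n)}$ in type (I). In type (II) it maps into $\pi^{(1)}$, so $(\pi_1U_s)^{(n-1)}$ maps into $\pi^{(n)}$. The classes $x_a,y_a$ of the solutions $V$ and $U_s$ therefore push forward to $H_2(W;\Z[\pi/\pi^{(n)}])$. They keep their intersection numbers, and classes from different pieces are orthogonal. Thus $W$ is an $n$-solution for $K$.

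Form the series of Section~\ref{subsec:series} for $W$ and $p$, and let $\phi\colon\pi\to G=\pi/N_{n+1}$ be the quotient map.

\smallskip
\emph{Step 2: the contribution of a companion.}
We compute $S_G(U_s)=\rhot(M(B_s),\phi)$, and check that $H_1(\mu_s;\N G)\to H_1(U_s;\N G)$ is injective.

Suppose first that $\mu_s\in N_n$, as always happens in type (I). By Lemma~\ref{lem:companion}(1), $\phi(\pi_1U_s)$ lies in the $\Z_p$-vector space $N_n/N_{n+1}$. So on $\pi_1U_s$ the map $\phi$ factors through $H_1(U_s)=\langle\mu_s\rangle$, and its image has order 1 or $p$. A map $U_s\to S^1$ inducing the abelianization is a left homotopy inverse to the inclusion of $\mu_s$ and respects the coefficient systems. This gives the injectivity. By Theorem~\ref{thm:rho}(4), $S_G(U_s)$ is $0$ if $\phi(\mu_s)=1$ and is $\rho_p(B_s)$ otherwise. Moreover $\rho_p(B_s)=0$ unless the pair comes from a copy of $K_i$. In type (I) this is Lemma~\ref{lem:J}, and in type (II) it holds because $B_s$ is algebraically slice.

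Suppose next that $\mu_s\notin N_n$. Then the pair has type (II), and $\phi(\mu_s)$ has infinite order. No nonzero element of $\ell^2G$ is invariant under an infinite subgroup, so $\phi(\mu_s)-1$ acts injectively on $\N G\subset\ell^2G$. Hence $H_1(\mu_s;\N G)=0$. By Lemma~\ref{lem:companion}(2), the $p$-admissible group $H=\phi(\pi_1U_s)$ satisfies $H^{(n-1)}=1$. Since $U_s$ is an $(n-2).5$-solution, Theorem~\ref{thm:rho}(2) applied to $H$ gives $S_G(U_s)=0$.

Altogether $\sum_sS_G(U_s)=e\,\rho_p(J_i)$, where $e$ counts the axes in the copies of $K_i$ that have nontrivial image in $G$.

\smallskip
\emph{Step 3: the contradiction.}
By Theorem~\ref{thm:axes}, some $\eta_\ell\subset M(K)$ has nontrivial image in $G$. It is freely homotopic in $Z$ to an axis of the chosen copy of $K_i$. Hence $e\ge1$.

By \eqref{eq:MV} and Step 2, the intersection form of $Y$ over $\N G$ is also the orthogonal sum of those of $Z$ and the $U_s$. Since $S_G(Z)=0$ by Theorem~\ref{thm:rho}(3),
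\[
\rhot(M(Q),\phi)-\rhot(M(K),\phi)=S_G(Y)=e\,\rho_p(J_i)>C.
\]
The meridian of $Q$ generates $\pi/N_1\cong\Z$, so Theorem~\ref{thm:rho}(2) applied to $V$ gives $\rhot(M(Q),\phi)=0$. Thus $|\rhot(M(K),\phi)|>C$, contrary to the choice of $C$.
\end{proof}

\subsection{Comparison with iterated doubling operators}

A \emph{doubling operator} sends $J$ to $R(\alpha_1,\ldots,\alpha_u;J,\ldots,J)$, where $R$ is slice and the axes have linking number zero with $R$. It carries $\F_j$ into $\F_{j+1}$, as one sees by attaching $j$-solutions to a slice disk exterior in the manner of Step 1; see \cite{COT04,CHL09,CHL11}. The generators of the subgroups of \cite{Horn,CHL09,CHL11,Cha14a} named in Theorem~\ref{thm:main} arise from knots with Arf invariant zero by $n$ successive doubling operators. The last operator is applied to a knot in $\F_{n-1}$, so all these generators lie in $\cD_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
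Lemma~\ref{lem:basic} gives (1) and shows that $K_i\in\G_{n+2}\subset\F_n$. By Theorem~\ref{thm:independent}, a nontrivial linear combination of the $K_i$ is not congruent to any element of $\cD_n$ modulo $\F_{n.5}$. The same then holds modulo the subgroup $\G_{n+2.5}$ of $\F_{n.5}$. Taking that element to be zero gives (2). Taking it in one of the earlier subgroups gives (3) and (4).
\end{proof}

\section{Duality and fixed points}\label{sec:fixed}

It remains to prove Theorem~\ref{thm:axes}. Let $K$, $p$, and $W$ be as in its statement, and put $M=M(K)$, $\pi=\pi_1W$, and $d=\deg\Delta_K$. We use the notation of Section~\ref{subsec:series}.

\subsection{Nontriviality in first homology}\label{subsec:duality}

Fix $1\le j\le n$, and drop the subscript from $k_j$, $\KK_j$, and $\cR_j$. The first lemma is Cochran's estimate for higher-order Alexander modules \cite{Coc04}, which Kim adapted to characteristic $p$ by the same method \cite[Section~5.1]{Kim}. It is the only place where $d>2$ is used.

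\begin{lemma}\label{lem:nonzero}
$H_1(M;\cR)\ne0$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be the infinite cyclic cover of a 2-complex homotopy equivalent to $E(K)$. The polynomial $\Delta_K$ still has degree $d$ over $k$, so $H_1(\widetilde E;k)\cong k^d$ and $H_2(\widetilde E;k)=0$. Map a wedge $\Theta$ of $d$ circles to $\widetilde E$ so as to induce an isomorphism on $H_1(-;k)$. Passing to the mapping cylinder, we get a 2-dimensional pair with $H_2(\widetilde E,\Theta;k)=0$. In other words, its boundary map on 2-chains is injective over $k$.

By Strebel's theorem this map is injective over $k[N_1/N_j]$, hence over $\KK$. So $H_1(\Theta;\KK)$ injects into $H_1(\widetilde E;\KK)$. It has dimension at least $d-1$, since $\chi(\Theta)=1-d$. Up to homotopy, the infinite cyclic cover $\widetilde M$ is obtained from $\widetilde E$ by attaching one 2-cell. Therefore $H_1(M;\cR)\cong H_1(\widetilde M;\KK)$ has $\KK$-dimension at least $d-2>0$.
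\end{proof}

The second lemma is the part of \cite[Theorem~4.4]{COT03} and \cite[Theorem~3.8]{CK08}, and of their mod $p$ versions in \cite{Kim}, that we need.

\begin{lemma}\label{lem:duality}
The inclusion induces a nonzero map $\iota_*\colon H_1(M;\cR)\to H_1(W;\cR)$.
\end{lemma}

\begin{proof}
By Strebel's theorem, the rank of a matrix over $k[\pi/N_j]$ is at least the rank of its augmentation. Applied to the cellular boundary maps of $W$, this gives
\[
\rank_\cR H_2(W;\cR)\le\dim_kH_2(W;k)=b_2(W)=2r.
\]
The middle equality holds because $H_1(W;\Z)\cong\Z$ and $H_2(W;\Z)\cong H^2(W,M;\Z)$ are torsion-free, the latter since $H_1(W,M;\Z)=0$.

From now on the coefficients are $\cR$. Since $\pi^{(n)}\subset N_j$, the classes $x_a,y_a$ of the $n$-solution give $2r$ elements of $H_2(W)$ with invertible intersection matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. They span a free orthogonal summand, whose complement is torsion by the rank bound. Hence the adjoint of the intersection form,
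\[
H_2(W)\cong H^2(W,M)\to H^2(W)\to\Hom_\cR(H_2(W),\cR),
\]
is onto. By the universal coefficient theorem over the principal ideal domain $\cR$, the kernel of the last arrow is $\Ext^1_\cR(H_1(W),\cR)$. So $H^2(W)$ is the sum of this Ext group and the image of $H^2(W,M)$.

Suppose that $\iota_*=0$. The restriction $H^2(W)\to H^2(M)$ then vanishes on the Ext group by naturality, and on the image of $H^2(W,M)$ by exactness. So it is zero. By Poincar\'e duality the boundary map $H_2(W,M)\to H_1(M)$ is zero, which means that $\iota_*$ is injective. Then $H_1(M)=0$, contradicting Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{The affine action}

By \eqref{eq:cocycle}, the formula
\[
g\star a=ga+D_j(g)
\]
defines an action of $\pi$ on $A_j=H_1(W,*;\cR_j)$. The subgroup $N_{j+1}$ acts trivially.

\begin{lemma}\label{lem:fixed}
Let $1\le j\le n$.
\begin{enumerate}
\item Each $x\in N_1\smallsetminus N_j$ fixes exactly one point of $A_j$.
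\item No point of $A_j$ is fixed by all of $\pi_1M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed point equation is $(1-x)a=D_j(x)$, and $1-x$ is a nonzero element of the skew field $\KK_j$.

(2) Take the base point in $M$. The module $H_1(M,*;\cR_j)$ is generated by the lifts of based loops $g$. Its boundary map $\partial$ to $H_0(*;\cR_j)=\cR_j$ sends the lift of $g$ to $g-1$. If $a$ were fixed by $\pi_1M$, then $D_j(g)=-(g-1)a$ for all such $g$. By linearity,
\[
\iota_*v=-(\partial v)\,a\quad\text{for all }v\in H_1(M,*;\cR_j).
\]
So $\iota_*$ would vanish on $\Ker\partial=H_1(M;\cR_j)$. Since $H_1(W;\cR_j)$ injects into $A_j$, this contradicts Lemma~\ref{lem:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axes}]
We show by induction on $j=1,\ldots,n$ that some element of $\Omega_j$ maps outside $N_{j+1}$.

The set $\Omega_1$ normally generates $(\pi_1M)^{(1)}$. If it mapped into $N_2$, then $D_1$ would vanish on $(\pi_1M)^{(1)}$. The lifts of these loops span $H_1(M;\cR_1)=H_1(\widetilde M;\Q)$, so this would contradict Lemma~\ref{lem:duality}.

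Let $j\ge2$, and choose $x\in\Omega_{j-1}$ with image in $N_1\smallsetminus N_j$. By Lemma~\ref{lem:fixed}, $x$ has a unique fixed point $a\in A_j$, and some generator $z\in\Omega_0$ moves $a$. The unique fixed point of $zxz^{-1}$ is $z\star a\ne a$. If the actions of $x$ and $zxz^{-1}$ commuted, then $x$ would fix $z\star a$ as well. So $[x,zxz^{-1}]\in\Omega_j$ acts nontrivially on $A_j$, and its image is not in $N_{j+1}$.
\end{proof}

\end{document}
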